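\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Im}{\operatorname{Im}}
\newtheorem{Th}{Theorem}
\newtheorem{propo}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\newtheorem{cor}[Th]{Corollary}
\newtheorem{Claim}{Claim}
\theoremstyle{definition}
\newtheorem{rmq}{Remark}

\title[Spectral distribution under a small perturbation]{Spectral distribution of a matrix under a small random perturbation: all regimes and sharp thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

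\begin{document}

\begin{abstract}
Let $D_n$ be any Hermitian matrix and let $X_n$ be a normalized random matrix with independent entries and any bounded variance profile. We expand the empirical spectral distribution of $D_n+\eps_nX_n$ down to its random term, of order $\eps_n/n$. For entries with $q$ moments and test functions with $s$ derivatives, we find the exact range of $\eps_n$ in which the expansion holds for all such models. It contains every sequence $\eps_n\to0$ if and only if $q\ge4$ and $1/s+1/q\le1/2$. For diagonal $D_n$, we write the deterministic terms of all orders as explicit linear forms indexed by plane trees. This treats the sub-regimes left open by Benaych-Georges, Enriquez and Micha\"il. We also prove their conjecture on non-diagonal matrices.
\end{abstract}
\maketitle

\section{Introduction}

How does the spectrum of a large matrix, seen as a whole, react to a weak noise? Let $D_n$ be a deterministic $n\times n$ Hermitian matrix, and let $X_n$ be a Hermitian matrix with independent centered entries of variance $O(1/n)$. Write $\mu_n$ and $\mu_n^\eps$ for the empirical spectral distributions of $D_n$ and of
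\[ D_n^\eps:=D_n+\eps_nX_n,\qquad \eps_n\to0 .\]
Benaych-Georges, Enriquez and Micha\"il \cite{BEM}, continuing \cite{BE}, proved that
\begin{equation}\label{old}
\mu_n^\eps\approx\mu_n+\eps_n^2\,\ud F+\frac{\eps_n}{n}\,\ud Z\qquad\text{if }\eps_n\ll n^{-1/3},
\end{equation}
with $\ud F$ deterministic and $\ud Z$ Gaussian. They take $D_n$ diagonal with a regular limiting density, entries with eight moments, and test functions with six derivatives. For larger $\eps_n$ they obtain the term $\eps_n^2\,\ud F$ only. They predict that a new deterministic term appears at each scale $n^{-1/(2p+1)}$, and leave open the problem of writing these terms as linear forms in the test function \cite[Sect.~6.5]{BEM}.

We prove that
\begin{align}
\mu_n^\eps&\approx\nu_n^\eps+\frac{\eps_n}{n}\,\ud Z&&\text{if }\eps_n\ll1,\label{new1}\\
\mu_n^\eps&\approx\mu_n+\eps_n^2\Lambda_1+\dots+\eps_n^{2p}\Lambda_p+\frac{\eps_n}{n}\,\ud Z&&\text{if }\eps_n\ll n^{-1/(2p+1)}.\label{new2}
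\end{align}
Here $\nu_n^\eps$ is the deterministic measure given by free probability, and $\Lambda_k$ is the derivative of order $2k$ of an explicit positive measure. Once $\ud Z$ is replaced by $\phi\mapsto\Tr\phi'(D_n)X_n$, the expansion \eqref{new1} requires no assumption at all on $D_n$.

We also determine exactly what \eqref{new1} costs in moments and in smoothness. It holds for all models with $q$ bounded moments and all test functions of H\"older regularity $s>1$ if and only if
\begin{equation}\label{gamma}
\eps_n\ll n^{-\gamma},\qquad \gamma=\gamma(s,q):=\max\Big\{0,\ \frac4q-1,\ \frac{1-s/2+s/q}{s-1}\Big\}.
\end{equation}
Thus all of $\eps_n\ll1$ is reached precisely when $q\ge4$ and $1/s+1/q\le1/2$. For instance, four moments and four derivatives suffice, and so do eight moments and $8/3$ derivatives. The expansion \eqref{old} itself needs only three moments and four derivatives.

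Several other works are related to this one. For fixed $\eps$ and a constant variance profile, the fluctuations of linear statistics are described by Ji and Lee \cite{JL} and by Dallaporta and F\'evrier \cite{DF}. Cipolloni, Erd\H{o}s and Henheik \cite{CEH} prove local laws for general $D_n$ and small $\eps_n$, when $X_n$ is a Wigner matrix with moments of all orders. On the global scale their error is $n^{-1+o(1)}$, which exceeds the random term of \eqref{new1}. For general profiles, non-asymptotic comparisons with the free model are due to Bigot and Male \cite{BM} and to Bandeira, Boedihardjo and van Handel \cite{BBH} in the Gaussian case, and to Brailovskaya and van Handel \cite{BH} beyond it. For Gaussian entries and sufficiently smooth test functions, the estimate of $\E\mu_n^\eps-\nu_n^\eps$ that we need can be drawn from \cite{BBH}. To reach \eqref{gamma}, we prove estimates near the real axis that are integrated in the energy. They use no stability property of the Dyson equation.

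Section \ref{sec:main} contains the statements, and Section \ref{sec:ex} the examples showing that they are sharp. The expansion of $\nu_n^\eps$ is derived in Section \ref{sec:free}. The remaining proofs are outlined in Section \ref{sec:strategy} and occupy the rest of the text.

\medskip
\noindent{\bf Notations.} We write $a_n\ll b_n$ if $a_n/b_n\to0$. For an integer $m\ge1$ and $m<s\le m+1$, $\Cc^s$ is the space of compactly supported real functions with $m$ derivatives, the last one being H\"older of exponent $s-m$. The norm $\|\phi\|_{\Cc^s}$ is the sum of this H\"older constant and of $\|\phi\|_\infty,\dots,\|\phi^{(m)}\|_\infty$. For integer $s$, we thus only ask that $\phi^{(s-1)}$ be Lipschitz. Divided differences are written $\phi[a_0,\dots,a_m]$, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm. A point of the upper half-plane $\C^+$ is written $z=x+\ii y$.

\section{Main results}\label{sec:main}

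\subsection{The model and the assumptions}
Let $X_n=n^{-1/2}[x_{ij}]$ be Hermitian, the law of $x_{ij}$ being allowed to depend on $n$. Put $\sigma_{ij}^2=\E|x_{ij}|^2$. For $2\le q<\infty$, our basic hypothesis is the following.
\begin{itemize}
\item[(a$_q$)] The $x_{ij}$, $i\le j$, are independent and centered. For a constant $K$, we have $\E x_{ii}^2\le K$ for all $i$ and $\E|x_{ij}|^q\le K$ for all $i\ne j$.
\end{itemize}

By the \emph{Gaussian matrix with profile} $(v_{ij})$ we mean the centered Hermitian Gaussian matrix $[w_{ij}]$ such that $\E w_{ij}w_{kl}=v_{ij}\mathbf 1_{i=l,\,j=k}$. Let $X^{[N]}$ be the Gaussian matrix indexed by $\{1,\dots,n\}\times\{1,\dots,N\}$ whose profile at $((i,a),(j,b))$ is $\sigma_{ij}^2/(nN)$. For fixed $n$, as $N\to\infty$, the mean spectral distribution of $D_n\otimes I_N+\eps_nX^{[N]}$ converges weakly to a compactly supported probability measure $\nu_n^\eps$. It is characterized by
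\begin{equation}\label{MDE}
\int\frac{\nu_n^\eps(\ud t)}{t-z}=\frac1n\Tr\mathbf M,\qquad
\mathbf M^{-1}=D_n-z-\diag\Big(\frac{\eps_n^2}{n}\sum_j\sigma_{ij}^2\mathbf M_{jj}\Big)_{1\le i\le n},
\end{equation}
where $\mathbf M$ is the unique solution with positive imaginary part \cite{Sh,HRS}. We set
\[ Z_n(\phi):=\Tr\phi'(D_n)X_n,\qquad
\Rc_n(\phi):=n\eps_n^{-1}(\mu_n^\eps-\nu_n^\eps)(\phi)-Z_n(\phi).\]
By independence, $\E Z_n(\phi)^2\le C\|\phi'\|_\infty^2$.

Two more hypotheses serve only to express the results through limiting parameters. For $D_n=\diag(\lambda_1,\dots,\lambda_n)$, define step functions $f_n(t)=\lambda_{\lceil nt\rceil}$ on $(0,1]$ and $\sigma_n(t,t')=\sigma_{\lceil nt\rceil\lceil nt'\rceil}$ on $(0,1]^2$.
\begin{itemize}
\item[(b)] $D_n$ is diagonal, $f_n\to f$ and $\sigma_n(t,t)\to\sigma_{\rm d}(t)$ in measure, and the variables $x_{ii}^2$ are uniformly integrable.
\item[(c)] For some function $\sigma$,\quad $\eta_n:=\max\{1,n\eps_n\}\big(\|f_n-f\|_{L^1}+\|\sigma_n^2-\sigma^2\|_{L^1}\big)\to0$.
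\end{itemize}

\begin{rmq}[On the rate in (c)]
In \cite{BEM} the rate is imposed on the values at the points $i/n$, and is then used to replace sums by integrals. Hypothesis (c) is what this replacement requires. It follows from the hypothesis of \cite{BEM} when, for example, $f$ has bounded variation and $\sigma^2$ is Lipschitz or is the indicator of a band.
\end{rmq}

\subsection{Statements}
As in \cite{BEM}, let $Z_\phi=\int_0^1\sigma_{\rm d}(t)\phi'(f(t))\,\ud B_t$, with $B$ a standard Brownian motion. Since everything is linear in $\phi$, the convergences in distribution below hold jointly for finitely many test functions.

\begin{Th}\label{th1}
Let $s>1$, $2\le q<\infty$, and let $\gamma=\gamma(s,q)$ be given by \eqref{gamma}.

\smallskip\noindent{\bf (i) Expansion.} Assume {\rm(a$_q$)}. For every Hermitian $D_n$, every $\phi\in\Cc^s$ and $0<\eps_n\le n^{-\gamma}$,
\begin{equation}\label{main}
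\E|\Rc_n(\phi)|\le C\|\phi\|_{\Cc^s}(\eps_nn^{\gamma})^{\kappa}.
\end{equation}
Here $C=C(s,q,K)$, $\kappa=\min\{1,s-1\}$ if $s\neq2$, and $\kappa=1/2$ if $s=2$. If moreover {\rm(b)} holds and $\eps_n\ll n^{-\gamma}$, then $n\eps_n^{-1}(\mu_n^\eps-\nu_n^\eps)(\phi)\to Z_\phi$ in distribution.

\smallskip\noindent{\bf (ii) Sharpness.} Suppose that $\eps_n\to0$ but $\eps_nn^\gamma\not\to0$. Then there are a model satisfying {\rm(a$_q$)} and {\rm(b)}, with $Z_n\equiv0$, and a function $\phi\in\Cc^s$ such that $\Rc_n(\phi)$ does not tend to $0$ in probability.

\smallskip\noindent{\bf (iii) Fourth moments controlled by variances.} Assume {\rm(a$_2$)} and $\E|x_{ij}|^4\le K\sigma_{ij}^2$ for $i\ne j$. Then, for every $s>2$, the conclusions of {\rm(i)} hold with $\gamma=0$.
\end{Th}

Part (iii) covers all entries $x_{ij}=\sigma_{ij}\xi_{ij}$ with bounded $\sigma_{ij}$ and bounded $\E|\xi_{ij}|^4$.

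We now define the deterministic terms. Let $\mathcal T_k$ be the set of rooted plane trees with $k$ edges. For $T\in\mathcal T_k$, with vertex set $V$ and edge set $E$, let $c_0,c_1,\dots,c_{2k}=c_0$ be the successive vertices of the walk around $T$ started at the root. Put
\begin{equation}\label{Lambda}
\Lambda_k(\phi):=\sum_{T\in\mathcal T_k}\int_{[0,1]^{V}}\phi\big[f(t_{c_0}),\dots,f(t_{c_{2k}})\big]\prod_{\{a,b\}\in E}\sigma^2(t_a,t_b)\prod_{a\in V}\ud t_a .
\end{equation}
Recall the Hermite--Genocchi formula
\begin{equation}\label{HG}
\phi[a_0,\dots,a_m]=\frac1{m!}\,\E\,\phi^{(m)}(U_0a_0+\dots+U_ma_m),
\end{equation}
where $(U_j)$ is uniform on the simplex. It shows that $\Lambda_k(\phi)$ is the integral of $\phi^{(2k)}$ against a positive measure of mass at most $\|\sigma\|_\infty^{2k}/(k!(k+1)!)$.

\begin{Th}\label{th2}
Let $p\ge0$ be an integer and $q=4-\frac2{p+1}$. Assume {\rm(a$_q$), (b), (c)} and $\eps_n\ll n^{-1/(2p+1)}$. Then, for every $\phi\in\Cc^{2p+2}$,
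\begin{equation}\label{allorders}
n\eps_n^{-1}\Big((\mu_n^\eps-\mu_n)(\phi)-\sum_{k=1}^p\eps_n^{2k}\Lambda_k(\phi)\Big)\longrightarrow Z_\phi\quad\text{in distribution}.
\end{equation}
The regularity $2p+2$ cannot be lowered. For $p\ge1$, neither can $q$.
\end{Th}

\begin{rmq}[The first term]\label{rem:F}
Since $\phi[a,b,a]+\phi[b,a,b]=\phi'[a,b]$, we have
\[\Lambda_1(\phi)=\frac12\iint\phi'[f(t),f(t')]\,\sigma^2(t,t')\,\ud t\,\ud t'.\]
In the setting of \cite{BEM}, the law of $f$ has a density $\rho$ and $\sigma^2(t,t')=\tau(f(t),f(t'))$. The symmetry argument of \cite[Sect.~6.3]{BEM} then gives $\Lambda_1(\phi)=-\int\phi'F$, with $F(a)=-\rho(a)\,\mathrm{p.v.}\!\int\frac{\tau(a,b)\rho(b)}{a-b}\ud b$. So the case $p=1$ is \eqref{old}, and it includes the perturbative and critical regimes $\eps_n=O(1/n)$.
\end{rmq}

For the leading term alone, much less is needed. For any Hermitian $D_n$, let $\mu_{n,i}$ be its spectral measure at the $i$-th coordinate vector, and put
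\begin{equation}\label{Lambda1}
\Lambda_{n,1}(\phi):=\frac1{2n^2}\sum_{i,j}\sigma_{ij}^2\iint\phi'[a,b]\,\mu_{n,i}(\ud a)\mu_{n,j}(\ud b).
\end{equation}

\begin{cor}\label{cor}
Assume {\rm(a$_2$)}, with all the $|x_{ij}|^2$ uniformly integrable, and let $n^{-1}\ll\eps_n\ll1$. For all Hermitian $D_n$ and every compactly supported, twice continuously differentiable $\phi$,
\[\E\big|\eps_n^{-2}(\mu_n^\eps-\mu_n)(\phi)-\Lambda_{n,1}(\phi)\big|\longrightarrow0 .\]
\end{cor}

If $\sigma_{ij}=1$ off the diagonal and $\mu_n\to\mu$ weakly, then $\Lambda_{n,1}(\phi)\to\frac12\iint\phi'[a,b]\mu(\ud a)\mu(\ud b)$, because $\frac1n\sum_i\mu_{n,i}=\mu_n$. The limit is the same as for diagonal $D_n$. This is the statement conjectured in \cite[Remark~1(ii) and Sect.~4]{BEM}.

\begin{rmq}[Meaning of sharpness]
The thresholds are optimal for the class defined by (a$_q$). The extremal examples have $D_n=0$, and a more restricted class can tolerate rougher test functions, as Theorem \ref{th1}(iii) illustrates. We do not know whether $s=2$ is allowed in (iii).
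\end{rmq}

\section{Examples}\label{sec:ex}

This section proves Theorem \ref{th1}(ii) and the last two assertions of Theorem \ref{th2}. Throughout, $D_n=0$ and $\phi'(0)=0$, so that $Z_n(\phi)=Z_\phi=0$. When $x_{ii}=0$ and the other entries have a common variance $v$, equation \eqref{MDE} shows that $\nu_n^\eps$ is the semicircle law of variance $\eps_n^2v(1-1/n)$. In Theorem \ref{th1}(ii), $\gamma$ is positive, so it equals the second or the third term in \eqref{gamma}. The first two examples treat these two cases.

\subsection{A few large entries}
Let $q<4$ and $x_{ii}=0$. For $i<j$, let $x_{ij}$ take each of the values $\pm n^{2/q}$ with probability $1/(2n^2)$, and be zero otherwise. Let $\phi(t)=t^2$ near $0$. The event $\{X_n=0\}$ has probability tending to $e^{-1/2}$. On it, for large $n$,
\[\Rc_n(\phi)=-(1-1/n)\,\eps_nn^{4/q-1}.\]
Hence the condition $\eps_nn^{4/q-1}\to0$ is necessary.

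Now add an independent GUE matrix, scaled so that $\sigma_{ij}=1$ for $i\ne j$, and take $\eps_n=n^{1-4/q}$. Hypotheses (b) and (c) hold with $f=0$ and $\sigma=1$. On the event that no large entry occurs, the left side of \eqref{allorders}, for $p\geq1$, equals $\eps_n(\Tr X_n^2-n)=-1+o(1)$ with high probability. Since $\eps_n\ll n^{-1/(2p+1)}$ when $q<4-\frac2{p+1}$, Theorem \ref{th2} fails for such $q$.

\subsection{A sparse perturbation}
Suppose that $\gamma$ is the third term in \eqref{gamma}. Let $x_{ii}=0$. For $i<j$, let $x_{ij}$ take each of the values $\pm n^{1/q}$ with probability $1/(32n)$, and be zero otherwise. Put $\theta_n=\eps_nn^{1/q-1/2}$, which tends to $0$. Then $\eps_nX_n/\theta_n$ is a signed adjacency matrix of an Erd\H{o}s--R\'enyi graph with edge probability $1/(16n)$, while $\nu_n^\eps$ is supported in $[-\theta_n/2,\theta_n/2]$.

Choose a subsequence $(n_k)$ along which $\eps_nn^\gamma$ is bounded below, and such that the ratios $\theta_{n_{k+1}}/\theta_{n_k}$ are less than $1/4$ and tend to $0$. Let $g$ be smooth and supported in $[1/2,2]$, with $0\le g\le g(1)=1$. The function
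\[\phi(t)=\sum_k\theta_{n_k}^s\,g(t/\theta_{n_k})\]
belongs to $\Cc^s$, since its terms have disjoint supports and bounded $\Cc^s$ norms. For $n=n_k$ we have $\nu_n^\eps(\phi)\le\theta_{n_{k+1}}^s=o(\theta_n^s)$. On the other hand, by the second moment method, the graph has $(e^{-1/8}/32+o(1))n$ isolated edges with high probability. Each of them produces the eigenvalue $\theta_n$. So along $(n_k)$, for some $c>0$ and with high probability,
\[\Rc_n(\phi)\ge c\,n\eps_n^{-1}\theta_n^s=c\,(\eps_nn^\gamma)^{s-1}.\]
This completes the proof of Theorem \ref{th1}(ii).

\subsection{A GUE perturbation and a singular test function}
Let $X_n$ be a GUE matrix, and let $\phi\in\Cc^s$ equal $|t|^s$ near $0$, where $2p+1<s<2p+2$. Take $\eps_n=n^{-1/(s-1)}\ll n^{-1/(2p+1)}$. Then $\Lambda_k(\phi)=0$ for $k\le p$. The left side of \eqref{allorders} converges to the $s$-th absolute moment of the semicircle law, whereas $Z_\phi=0$.

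\section{Relation to free probability theory}\label{sec:free}

The measure $\nu_n^\eps$ is the law of the sum of $D_n$ and of an operator-valued semicircular element \cite{Sh}. The forms $\Lambda_k$ come from its Taylor coefficients in $\eps_n^2$. For diagonal $D_n$, let $\Lambda_{n,k}$ be defined by \eqref{Lambda} with $f_n,\sigma_n$ in place of $f,\sigma$. For $k=1$ this agrees with \eqref{Lambda1}, by Remark \ref{rem:F}.

\begin{propo}\label{prop:free}
Assume {\rm(a$_2$)}, and suppose that $D_n$ is diagonal or that $p\le1$. For $\phi\in\Cc^{2p+2}$,
\[\Big|(\nu_n^\eps-\mu_n)(\phi)-\sum_{k=1}^p\eps_n^{2k}\Lambda_{n,k}(\phi)\Big|\le C(p,K)\,\eps_n^{2p+2}\|\phi\|_{\Cc^{2p+2}}.\]
\end{propo}

\begin{proof}
By mollification we may take $\phi$ smooth. Expand
\[\eps\longmapsto\frac1{nN}\E\Tr\phi(D_n\otimes I_N+\eps X^{[N]})\]
at $0$ to order $2p+1$. By Wick's formula, $\frac1{nN}\E\Tr(X^{[N]})^{2p+2}\le C(p,K)$. So \eqref{PSS} gives the required bound on the remainder, uniformly in $N$. The odd coefficients vanish by symmetry.

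Let $P_a$ be the spectral projections of $D_n\otimes I_N$. The coefficient of $\eps^2$ is
\[\frac1{2nN}\sum_{a,b}\phi'[a,b]\,\E\Tr P_aX^{[N]}P_bX^{[N]},\]
which equals \eqref{Lambda1} for every $N$. If $D_n$ is diagonal, the coefficient of $\eps^{2k}$ is
\[\frac1{nN}\sum\phi[\lambda_{i_0},\dots,\lambda_{i_{2k}}]\ \E\prod_{l=1}^{2k}X^{[N]}_{(i_{l-1},a_{l-1}),(i_l,a_l)},\]
where the sum is over all sequences with $(i_{2k},a_{2k})=(i_0,a_0)$. Apply Wick's formula. A pairing of the $2k$ steps leaves at most $k+1$ free indices $(i,a)$, with equality exactly when it is non-crossing. Each pair carries a factor $\sigma_{ij}^2/(nN)$, so the crossing pairings contribute $O(1/N)$. The non-crossing ones are the walks around the trees of $\mathcal T_k$, and their sum is $\Lambda_{n,k}(\phi)$. Let $N\to\infty$.
\end{proof}

For $\sigma\equiv1$ the trees can be summed. If $\mu$ is the law of $f$, then
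\[\Lambda_k(\phi)=\frac1{(k+1)!}\int\phi^{(k)}[a_0,\dots,a_k]\,\mu(\ud a_0)\cdots\mu(\ud a_k).\]
Indeed, with $t=\eps_n^2$, \eqref{MDE} reduces to the equation $g_t(z)=g_0(z+tg_t(z))$ for the Stieltjes transform. Lagrange inversion gives $g_t=\sum_k\frac{t^k}{(k+1)!}\partial_z^k(g_0^{k+1})$, which is the claimed formula for $\mu=\mu_n$ and $\phi=(\cdot-z)^{-1}$. Both sides integrate $\phi^{(2k)}$ against a finite measure, so the formula extends to all $\phi$, and then to all $\mu$ by approximation.

\section{Strategy of the proof}\label{sec:strategy}

From now on we drop the index $n$ from $D_n$, $X_n$ and $\eps_n\le1$. Replacing $(D,X,\phi)$ by $(D/c,X/c,\phi(c\,\cdot))$, we may assume $K=1$. We also assume $\|\phi\|_{\Cc^s}\le1$. Put
\[W=[w_{ij}]=\eps X,\qquad \delta=\eps n^{-1/2},\qquad\theta=\delta n^{1/q},\qquad v_{ij}=\E|w_{ij}|^2\le\delta^2 .\]
The number $\theta$ bounds the typical size of the largest off-diagonal entry in a row of $W$. Let
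\[\Psi(W)=\Tr\big(\phi(D+W)-\phi(D)-\phi'(D)W\big).\]
Let $\widetilde W$ be an independent Gaussian matrix with profile $(v_{ij})$, and let $\widetilde\mu$ be the empirical spectral distribution of $D+\widetilde W$. Then
\begin{equation}\label{decomp}
\eps\,\Rc_n(\phi)=\big(\Psi(W)-\E\Psi(W)\big)+n(\E\mu_n^\eps-\E\widetilde\mu)(\phi)+n(\E\widetilde\mu-\nu_n^\eps)(\phi).
\end{equation}
These three terms are bounded in Sections \ref{sec:fluct}, \ref{sec:rows} and \ref{sec:gauss}. The first is handled by a martingale argument. For the other two, we compare probability measures through
\[\Theta_\mu(z)=\int\arg(z-t)\,\mu(\ud t),\qquad \Delta_y(\mu,\mu')=\int_\R|\Theta_\mu-\Theta_{\mu'}|(x+\ii y)\,\ud x,\]
where $\arg$ takes values in $(0,\pi)$. Lemma \ref{lem:rep} in the appendix shows that, for every $y_0\ge0$,
\begin{equation}\label{smooth}
|(\mu-\mu')(\phi)|\le Cy_0^s+C\int_{y_0}^\infty\frac{\min\{1,y^s\}}{y^2}\,\Delta_y(\mu,\mu')\,\ud y .
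\end{equation}
Since $\arg$ is bounded, few moments are needed to control it. The integration in $x$ removes all dependence on $D$, for the following classical reason. A holomorphic map $g:\C^+\to\C^+$ with $-\ii y\,g(\ii y)\to1$ as $y\to\infty$ is the Stieltjes transform of a probability measure $\mu$. Consequently
\begin{equation}\label{St}
|g(z)|^2\le\frac{\Im g(z)}y=\int\frac{\mu(\ud t)}{|t-z|^2}\le\frac1{y^2},\qquad\int_\R\Im g(x+\ii y)\,\ud x=\pi .
\end{equation}
We also use repeatedly that a resolvent $G=(H-z)^{-1}$ satisfies $GG^*=G^*G=\Im G/y$.

\section{Fluctuations around the mean}\label{sec:fluct}

\begin{propo}\label{prop:fluct}
Assume {\rm(a$_q$)}. If $\phi'$ is $\ell$-Lipschitz, then $\E|\Psi(W)-\E\Psi(W)|\le C\ell\,\eps^2n^{(4/q-1)_+}$. If $1<s<2$, then $\E|\Psi(W)-\E\Psi(W)|\le Cn\theta^s$.
\end{propo}

\begin{proof}
For Hermitian $A,B$ we have $\|\phi'(A)-\phi'(B)\|_\HS\le\ell\|A-B\|_\HS$, as one sees by taking matrix elements between eigenvectors of $A$ and of $B$. Integrating along a segment gives
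\begin{equation}\label{taylor}
\big|\Tr\big(\phi(A+V)-\phi(A)-\phi'(A)V\big)\big|\le\tfrac\ell2\|V\|_\HS^2 .
\end{equation}
For $e=(i,j)$ with $i\le j$, let $W_e$ be the matrix that keeps only the entries $(i,j)$ and $(j,i)$ of $W$. Put $J=\phi'(D+W)-\phi'(D)$ and $J^e=\phi'(D+W-W_e)-\phi'(D)$. By \eqref{taylor},
\[\Psi(W)=\Psi(W-W_e)+\Tr J^eW_e+\rho_e,\qquad|\rho_e|\le\ell|w_{ij}|^2 .\]
Reveal the entries one at a time, and let $\mathsf D_e$ be the martingale difference operator at step $e$. It annihilates $\Psi(W-W_e)$, so
\[\Psi(W)-\E\Psi(W)=\sum_e\mathsf D_e\Tr J^eW_e+\sum_e\mathsf D_e\rho_e .\]
The matrix $J^e$ is independent of $W_e$. Also $|J^e_{ij}|\le|J_{ij}|+\sqrt2\,\ell|w_{ij}|$ and $\|J\|_\HS\le\ell\|W\|_\HS$. So the first sum has second moment at most
\[4\delta^2\sum_e\E|J^e_{ij}|^2\le C\ell^2\delta^2\,\E\|W\|_\HS^2\le C\ell^2\eps^4 .\]
In the second sum, the diagonal terms have total $L^1$ norm at most $2\ell n\delta^2=2\ell\eps^2$. To the other terms we apply \eqref{vBE} with $r=\min\{q,4\}/2$. Their sum has $L^r$ norm at most $C\ell\delta^2n^{2/r}=C\ell\eps^2n^{(4/q-1)_+}$. This proves the first bound.

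For $s<2$, convolve $\phi$ with an even smooth probability density supported in $[-\theta,\theta]$, obtained by rescaling a fixed one. The result $\phi_\theta$ satisfies
\[\|\phi-\phi_\theta\|_\infty\le C\theta^s,\qquad\|\phi'-\phi_\theta'\|_\infty\le C\theta^{s-1},\qquad\|\phi_\theta''\|_\infty\le C\theta^{s-2}.\]
As $\eps^2n^{(4/q-1)_+}\le\eps^2n^{2/q}=n\theta^2$, the function $\phi_\theta$ contributes at most $Cn\theta^s$. The function $\phi-\phi_\theta$ contributes at most $C(n\theta^s+\eps\theta^{s-1})\le Cn\theta^s$.
\end{proof}

\section{From general entries to Gaussian entries}\label{sec:rows}

The third term of \eqref{gamma} is decreasing in $s$. It equals $(4/q-1)_+$ at the point
\[s_*=\frac8{6-q}\quad\text{if }q\le4,\qquad s_*=\frac{2q}{q-2}\quad\text{if }q\ge4 .\]
Note that $s_*>2$ for $q>2$, and that $s_*<q$ for $2<q<4$. Put $L=\log(e/\theta)$ if $s=2$, and $L=1$ otherwise.

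\begin{propo}\label{prop:rows}
Assume {\rm(a$_q$)}, $1<s\le s_*$ and $(s,q)\ne(2,2)$. Then
\[|(\E\mu_n^\eps-\E\widetilde\mu)(\phi)|\le C(\theta^s+\delta^2L).\]
Under the hypotheses of Theorem \ref{th1}{\rm(iii)}, the left side is at most $C\delta^2$.
\end{propo}

\subsection{Replacement of one row}
We use Lindeberg's method (see \cite{Ch} for its use with random matrices), replacing a whole row at each step. Let $W^{(k)}$ take its entry $(i,j)$ from $\widetilde W$ if $\min\{i,j\}\le k$, and from $W$ otherwise. Deleting row and column $k$ from $D+W^{(k-1)}$ or from $D+W^{(k)}$ leaves the same minor $B$. Put $G=(B-z)^{-1}$, and let $\E'$ be the expectation given $B$.

Let $H$ be either of these two matrices. Write its $k$-th column, without the diagonal entry, as $d+w$, with $d$ deterministic and $w$ centered. Put $v_j=v_{kj}$ and
\[Q=\frac{\det(z-H)}{\det(z-B)}=z-H_{kk}+(d+w)^*G(d+w),\qquad Q_0=\E'Q=z-D_{kk}+d^*Gd+\sum_{j\neq k}v_jG_{jj}.\]
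Both numbers lie in $\C^+$, and $Q_0$ is the same for the two choices of $H$. Moreover
\begin{equation}\label{ImQ}
\frac{\Im Q_0}y=1+\|Gd\|^2+\sum_jv_j(GG^*)_{jj}.
\end{equation}
The function $R=-1/Q_0$ satisfies \eqref{St}, and $|R|^2\Im Q_0=\Im R$.

\begin{Claim}\label{cl:row}
For $1\le r\le2$,
\[|\E'\arg Q-\arg Q_0|\le C\frac{\delta^2}y\Im R+C\,\mathcal E_r(z),\qquad\mathcal E_r(z):=\sum_j\E|w_j|^{2r}\,|RG_{jj}|^r .\]
\end{Claim}

\begin{proof}
Let $\xi=(Q-Q_0)/Q_0$. The difference $\arg Q-\arg Q_0$ lies in $(-\pi,\pi)$, so it is the principal argument of $1+\xi$. Treating $|\xi|\le1/2$ and $|\xi|>1/2$ separately, we get
\[|\arg Q-\arg Q_0-\Im\xi|\le C\min\{|\xi|,|\xi|^2\}.\]
Write $Q-Q_0=Y_1+Y_2$, where
\[Y_1=D_{kk}-H_{kk}+d^*Gw+w^*Gd+\sum_{j\ne l}\bar w_jG_{jl}w_l,\qquad Y_2=\sum_j(|w_j|^2-v_j)G_{jj}.\]
Then $\E'\xi=0$ and $\min\{|\xi|,|\xi|^2\}\le4|RY_1|^2+4|RY_2|^r$. By independence and \eqref{ImQ},
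\[\E'|Y_1|^2\le C\Big(\delta^2+\delta^2\|Gd\|^2+\sum_{j,l}v_jv_l|G_{jl}|^2\Big)\le C\delta^2\,\frac{\Im Q_0}y .\]
Finally, $\E'|RY_2|^r\le C\mathcal E_r$ by \eqref{vBE}.
\end{proof}

We have $\Tr\arg(z-H)-\Tr\arg(z-B)=\arg Q$. Indeed, the two sides are continuous on $\C^+$, agree modulo $2\pi$, and tend to $\pi/2$ at $\ii\infty$. Let us sum over $k$ and integrate in $x$. Claim \ref{cl:row} gives
\begin{equation}\label{rowsum}
\Delta_y(\E\mu_n^\eps,\E\widetilde\mu)\le C\frac{\delta^2}y+C\Big\langle\int_\R\mathcal E_r(x+\ii y)\,\ud x\Big\rangle,
\end{equation}
where $\langle\cdot\rangle$ denotes the average over $k$, over the two choices of $H$, and over $B$. When we use \eqref{smooth} with $y_0=\theta$, the term $\delta^2/y$ contributes at most $C(\theta^s+\delta^2L)$, because $\delta\le\theta\le1$.

\subsection{Two direct cases}
Under the hypotheses of Theorem \ref{th1}(iii), $\E|w_j|^4\le C\delta^2v_j$. Then \eqref{ImQ} gives $\mathcal E_2\le C\delta^2\Im R/y$, so that $\Delta_y\le C\delta^2/y$. As $s>2$, \eqref{smooth} with $y_0=0$ yields the bound $C\delta^2$.

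Next suppose that $q\le4$ and $s<q$, and take $r=q/2$. By \eqref{St} and the Cauchy--Schwarz inequality, $\int|RG_{jj}|^r\ud x\le\pi y^{1-q}$. Also $\sum_j\E|w_j|^q\le Cn\delta^q=C\theta^q$. So the last term of \eqref{rowsum} contributes at most
\[C\theta^q\int_\theta^\infty y^{s-q-1}\ud y\le C\theta^s .\]
The cases that remain are $q>4$ and $s=q=4$.

\subsection{More than four moments}
Bounding each height $y$ separately would lose a logarithm on the curve $1/s+1/q=1/2$. The next lemma treats all heights together.

\begin{lem}\label{lem:weight}
Let $0<\alpha<1$. Let $v_j>0$ and let $m_j$ be probability measures on $\R$, for at most $n$ indices $j$. Put $p_j(z)=\int|t-z|^{-2}m_j(\ud t)$. For every $a\in\R$,
\[\int_{\C^+}\frac{y^{2-2\alpha}}{|z-a|^2}\ \frac{\sum_jv_j^\alpha p_j(z)}{1+\sum_jv_jp_j(z)}\,\ud x\,\ud y\le C_\alpha n^{1-\alpha}.\]
\end{lem}

\begin{proof}
By translation we may take $a=0$. For $t\in\R$ and $b\ge0$,
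\begin{equation}\label{kernel}
\int_{z\in\C^+,\,|z|\ge b}\frac{y^{2-2\alpha}}{|z|^2|z-t|^2}\,\ud x\,\ud y\le\frac{C_\alpha}{(t^2+b^2)^{\alpha}}.
\end{equation}
Indeed, by scaling, the integral over all of $\C^+$ equals $c_\alpha|t|^{-2\alpha}$, and $c_\alpha<\infty$ because $0<\alpha<1$. This settles the case $b\le2|t|$. If $b>2|t|$, the integrand is at most $4|z|^{-2-2\alpha}$, and \eqref{kernel} follows again.

Let $A(b)=1+\sum_jv_j\int(t^2+b^2)^{-1}m_j(\ud t)$. Then $1+\sum_jv_jp_j(z)\ge A(|z|)/2$. For $l\ge1$, put $b_l=\inf\{b>0:A(b)\le2^l\}$. By monotone convergence, $A(b_l)\le2^l$. The sets $\{2^{l-1}\le A(|z|)\le2^l\}$ cover $\C^+$, and the $l$-th one lies in $\{|z|\ge b_l\}$. By \eqref{kernel} and H\"older's inequality, it contributes at most
\[C2^{-l}\sum_j\int\Big(\frac{v_j}{t^2+b_l^2}\Big)^\alpha m_j(\ud t)\le C2^{-l}\,n^{1-\alpha}\,2^{l\alpha}.\]
These bounds are summable in $l$.
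\end{proof}

Let $q>4$ and $\alpha=(q-4)/(q-2)$. Then $s_*=4-2\alpha=q(1-\alpha)$. Interpolation between the moments of order $2$ and $q$ gives $\E|w_j|^4\le C\delta^{s_*}v_j^\alpha$. Let $m_j$ and $m$ be the measures with Stieltjes transforms $G_{jj}$ and $R$. By \eqref{St} and \eqref{ImQ},
\[|G_{jj}|^2\le p_j,\qquad|R|^2=\frac{\Im R}{\Im Q_0}\le\frac1{1+\sum_jv_jp_j}\int\frac{m(\ud a)}{|z-a|^2}.\]
Lemma \ref{lem:weight} therefore gives, for every $B$,
\[\int_{\C^+}y^{s_*-2}\,\mathcal E_2(z)\,\ud x\,\ud y\le C\delta^{s_*}n^{1-\alpha}=C\theta^{s_*}.\]
Since $y^s\le\theta^{s-s_*}y^{s_*}$ for $y\ge\theta$, the last term of \eqref{rowsum}, with $r=2$, contributes at most $C\theta^s$ to \eqref{smooth}.

\subsection{Four moments and four derivatives}
Let $s=q=4$. By mollification we may take $\phi$ smooth. Define $W'$ by replacing each off-diagonal entry of $W$ by an independent centered Gaussian variable with the same covariance matrix of real and imaginary parts. Then $W'/\eps$ satisfies the hypotheses of Theorem \ref{th1}(iii), and $W'$ has the variances $v_{ij}$. That case is already proved. So, with $\Phi(A)=\Tr\phi(A)$, it suffices to show that
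\begin{equation}\label{corner}
|\E\Phi(D+W)-\E\Phi(D+W')|\le C\eps^3,
\end{equation}
since $\eps^3\le n\delta^2$.

We use a Bernoulli interpolation, as in \cite{KY}. Let $H_u$ be obtained from $D+W$ by replacing $W_e$ by $W'_e$ with probability $u$, independently for each off-diagonal pair $e$. Let $H_u^e$ be $H_u$ with the noise at $e$ removed. Then
\[\frac{\ud}{\ud u}\E\Phi(H_u)=\sum_e\E\big[\Phi(H_u^e+V_e')-\Phi(H_u^e+V_e)\big],\]
where $V_e,V_e'$ are copies of $W_e,W'_e$ independent of $(H_u,H_u^e)$.

By \eqref{PSS} and polarization, the fourth differential of $\Phi$ is bounded by a constant for the Hilbert--Schmidt norm. Expand each summand around $H_u^e$. The terms of order at most two cancel, and the remainders have expectation $O(\delta^4)$. In the terms of order three, moving the base point from $H_u^e$ to $H_u$ also costs $O(\delta^4)$. The sum of all these errors is $O(n^2\delta^4)=O(\eps^4)$.

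Now let $G=(H_u-z)^{-1}$, and let $V$ have entries $w$ and $\bar w$ at $(i,j)$ and $(j,i)$, and zeros elsewhere. By Lemma \ref{lem:rep},
\[\ud^3\Phi(H_u)[V,V,V]=2\int_{\C^+}\omega(z)\Im\Tr(GV)^3\,\ud x\,\ud y,\]
and
\[\Tr(GV)^3=w^3G_{ji}^3+\bar w^3G_{ij}^3+3|w|^2G_{ii}G_{jj}(wG_{ji}+\bar wG_{ij}).\]
We have
\[\sum_{i,j}\big(|G_{ij}|^3+|G_{ii}G_{jj}G_{ij}|\big)\le2\|G\|_\HS^3,\qquad\int_\R\|G\|_\HS^3\,\ud x\le\frac{\sqrt n}y\cdot\frac{\pi n}y .\]
So the terms of order three add up to at most
\[C\delta^3n^{3/2}\int_0^\infty\min\{1,y^4\}\,y^{-4}\,\ud y\le C\eps^3 .\]
This proves \eqref{corner} and completes the proof of Proposition \ref{prop:rows}.\qed

\section{From Gaussian entries to the free model}\label{sec:gauss}

\begin{propo}\label{prop:gauss}
For every $\beta>0$ and $y\ge\delta$,
\begin{equation}\label{gauss}
\Delta_y(\E\widetilde\mu,\nu_n^\eps)\le C_\beta(\delta n^\beta)^3y^{-2}.
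\end{equation}
Consequently, $|(\E\widetilde\mu-\nu_n^\eps)(\phi)|$ is at most $C\theta^s$ if $s\le2$, and at most $C\delta^2$ if $s>2$.
\end{propo}

The second assertion follows from the first. For $s<3$, \eqref{smooth} with $y_0=\delta n^\beta$ gives the bound $C(\delta n^\beta)^s$. If $s\le2$, take $\beta=1/q$. If $s>2$, we may lower $s$ into $(2,3)$ and take $\beta=1/2-1/s$. The bound becomes $C\eps^s/n\le C\delta^2$.

\subsection{Doubling the dimension}
We interpolate between independent copies of the matrix and a block matrix. This idea is taken from \cite{BBH}; we apply it to two copies at a time. On the index set $\{1,\dots,n\}\times\{1,2\}$, consider the profiles
\[v^u_{(i,a),(j,b)}=v_{ij}\big((1-u)\mathbf 1_{a=b}+u/2\big),\qquad0\le u\le1 .\]
Let $W_u$ be the Gaussian matrix with profile $v^u$, and let $m_u$ be the mean spectral distribution of $H_u=D\otimes I_2+W_u$. Thus $m_0=\E\widetilde\mu$. Using only that $v_{ij}\le\delta^2\le y^2$, we shall prove that
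\begin{equation}\label{double}
\Delta_y(m_0,m_1)\le C_\beta(\delta n^\beta)^3y^{-2}.
\end{equation}
This implies \eqref{gauss}. Indeed, $l$ successive doublings lead to $D\otimes I_N+\eps X^{[N]}$ with $N=2^l$, and they replace $(n,\delta)$ by $(2^ln,2^{-l/2}\delta)$. We may assume $\beta<1/2$, so that the bounds \eqref{double} form a convergent geometric series. Fatou's lemma then allows us to let $l\to\infty$.

Fix $u\in(0,1)$. In the rest of this section, indices range over the doubled set. Let $G=(H_u-z)^{-1}$ and $\dot v=\partial_uv^u$. Note that $|\dot v_{ij}|\le\min\{\delta^2,v^u_{ij}/u\}$. Define diagonal matrices $\Xi,\Sigma,\Gamma$ by
\[\Xi_i=\sum_j\dot v_{ij}G_{jj},\qquad\Sigma_i=\sum_jv^u_{ij}G_{jj},\qquad\Gamma_i=y+\Im\Sigma_i .\]
The law of $H_u$ is invariant under the exchange of the two copies. Hence $\E\Xi=0$.

Let $\partial_{lk}$ be the derivative with respect to the entry $(l,k)$. Gaussian integration by parts reads $\E[(W_u)_{kl}\,h]=v^u_{kl}\,\E\,\partial_{lk}h$, and it gives
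\begin{equation}\label{deriv}
\frac{\ud}{\ud u}\E\Tr\log(z-H_u)=-\frac12\sum_{i,j}\dot v_{ij}\,\E\,G_{ii}G_{jj}=-\frac12\E\Tr\Xi G .
\end{equation}

We compare $G$ with the matrices
\[M=(D\otimes I_2-z-\Sigma)^{-1},\qquad M_0=(D\otimes I_2-z-\E\Sigma)^{-1}.\]
Put $S=\Tr\Im M$, $S_0=\Tr\Im M_0$ and $\zeta=\max_i|\Xi_i|/\sqrt{\Gamma_i}$. Since $\Im M=M\Gamma M^*=M^*\Gamma M$, and similarly for $M_0$,
\begin{equation}\label{ward}
\|\Gamma^{1/2}M\|_\HS^2=\|M\Gamma^{1/2}\|_\HS^2=S,\qquad\|(\E\Gamma)^{1/2}M_0\|_\HS^2=S_0,\qquad\|\Xi M\|_\HS^2\le\zeta^2S .
\end{equation}
The normalized traces of $M$, $M_0$ and $G$ are functions of $z$ to which \eqref{St} applies. Therefore
\begin{equation}\label{mass}
\int_\R S\,\ud x=\int_\R S_0\,\ud x=\int_\R\Tr\Im G\,\ud x=2\pi n .
\end{equation}

Write $|\partial h|^2=\sum_{k,l}|\partial_{lk}h|^2$. For a real diagonal matrix $A$,
\[|\partial\Tr AG|^2=\|GAG\|_\HS^2\le y^{-3}\sum_jA_j^2\Im G_{jj}.\]
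In particular,
\begin{equation}\label{grad}
|\partial\Sigma_i|^2\le\delta^2y^{-3}\Gamma_i,\qquad|\partial\Xi_i|^2\le u^{-1}\delta^2y^{-3}\Gamma_i .
\end{equation}
Finally, $W_u$ is the image of a standard Gaussian vector by a linear map of norm at most $\delta$, for the Hilbert--Schmidt norm. So the gradient of $h$ with respect to this vector has length at most $\delta|\partial h|$.

\subsection{Three estimates}

\begin{Claim}\label{cl:zeta}
For every $r\ge4$, we have $\E[\zeta^2S]\le C_r\,n^{2/r}u^{-1}\delta^4y^{-3}\,\E S$.
\end{Claim}

\begin{proof}
Differentiate in a Hermitian direction $V$ with $\|V\|_\HS\le1$. We have $|\partial_VG_{jj}|\le\Im G_{jj}/y$, hence $|\partial_V\Gamma_i|\le|\partial_V\Sigma_i|\le\Gamma_i/y$. By \eqref{ward},
\[|\partial_VS|\le|\Tr M(\partial_V\Sigma)M|\le S/y .\]
As $\delta\le y$, the variables $\log\Gamma_i$ and $\log S$ are $1$-Lipschitz functions of the Gaussian vector. The second inequality of \eqref{Gineq} then gives
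\[\|\Gamma_i\|_{L^r}\|\Gamma_i^{-1}\|_{L^r}\le e^r,\qquad\|S\|_{L^2}\le e\,\E S .\]
Since $\E\Xi_i=0$, the first inequality of \eqref{Gineq} and \eqref{grad} give
\[\|\Xi_i\|_{L^{2r}}\le C_ru^{-1/2}\delta^2y^{-3/2}\|\Gamma_i\|_{L^r}^{1/2}.\]
By H\"older's inequality, $\|\Xi_i/\sqrt{\Gamma_i}\|_{L^r}\le C_ru^{-1/2}\delta^2y^{-3/2}$. Taking the maximum over $i$ costs a factor $(2n)^{1/r}$. We conclude with $\E[\zeta^2S]\le\|\zeta\|_{L^4}^2\|S\|_{L^2}$.
\end{proof}

\begin{Claim}\label{cl:M}
$|\E\Tr\Xi M|\le C\delta^2y^{-3/2}\big(S_0\,\E[\zeta^2S]\big)^{1/2}$.
\end{Claim}

\begin{proof}
As $\E\Xi=0$, we have $\E\Tr\Xi M=\E\Tr\Xi(M-M_0)=\E\Tr\Xi M(\Sigma-\E\Sigma)M_0$. By \eqref{Gineq} and \eqref{grad}, $\E|\Sigma_i-\E\Sigma_i|^2\le C\delta^4y^{-3}\E\Gamma_i$. Hence $\E\|(\Sigma-\E\Sigma)M_0\|_\HS^2\le C\delta^4y^{-3}S_0$. Now use \eqref{ward} and the Cauchy--Schwarz inequality.
\end{proof}

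\begin{Claim}\label{cl:GM}
$|\E\Tr\Xi(M-G)|\le\delta^3y^{-2}\,\E\sqrt{S\Tr\Im G}+\delta^3y^{-5/2}\,\E[\zeta S]$.
\end{Claim}

\begin{proof}
We have $M-G=M(W_u+\Sigma)G$. Integrate by parts in
\[\E\Tr\Xi MW_uG=\E\sum_{i,k,l}\Xi_iM_{ik}(W_u)_{kl}G_{li}.\]
The derivatives $\partial_{lk}G_{li}=-G_{ll}G_{ki}$ produce $-\E\Tr\Xi M\Sigma G$. Since $\partial_{lk}M=M(\partial_{lk}\Sigma)M$, we are left with
\[\E\Tr\Xi(M-G)=\E\sum_{i,k,l}v^u_{kl}(\partial_{lk}\Xi_i)M_{ik}G_{li}+\E\sum_{i,k,l}v^u_{kl}(\partial_{lk}\Sigma_i)M_{ik}(G\Xi M)_{li}.\]
In each sum, bound $v^u_{kl}$ by $\delta^2$ and apply the Cauchy--Schwarz inequality, first in $(k,l)$ and then in $i$.

For the first sum we sharpen \eqref{grad}. Let $v$ be the original variance attached to the pair $(i,j)$. Then $\dot v_{ij}^2=v^2/4$ and $v^u_{ij}\ge uv/2$, and this is the source of the factor $u^{-1}$ in \eqref{grad}. Keeping this factor, the first sum is at most
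\[u^{-1/2}\delta^3y^{-3/2}\|\Gamma^{1/2}M\|_\HS\|G\|_\HS=u^{-1/2}\delta^3y^{-2}\sqrt{S\Tr\Im G}.\]
The second sum is at most
\[\delta^3y^{-3/2}\|\Gamma^{1/2}M\|_\HS\|G\Xi M\|_\HS\le\delta^3y^{-5/2}\zeta S .\]
This proves the claim in the following form, in which the first term carries the factor $u^{-1/2}$ and which is the only form that we assert and use:
\begin{equation}\label{GM}
|\E\Tr\Xi(M-G)|\le u^{-1/2}\delta^3y^{-2}\,\E\sqrt{S\Tr\Im G}+\delta^3y^{-5/2}\,\E[\zeta S].\qedhere
\end{equation}
\end{proof}

We have $\E[\zeta S]^2\le\E[\zeta^2S]\,\E S$ and $\delta\le y$. So Claims \ref{cl:zeta} and \ref{cl:M} and inequality \eqref{GM} give
\[|\E\Tr\Xi G|\le C_r\,n^{1/r}u^{-1/2}\,\delta^3y^{-2}\big(\E S+S_0+\E\Tr\Im G\big).\]
Take the imaginary part of \eqref{deriv}, divide by $2n$, and integrate in $u$ and $x$ using \eqref{mass}. With $1/r\le3\beta$, we obtain \eqref{double}. This proves Proposition \ref{prop:gauss}.\qed

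\section{Proofs of the main results}

\subsection{Proof of Theorem \ref{th1}}
Part (ii) was proved in Section \ref{sec:ex}. We now prove \eqref{main}. Put $h=\eps n^\gamma\le1$.

If $q=2$ and $s\ge2$, then $\gamma=1$. By \eqref{taylor}, $\E|\Psi(W)|\le Cn\eps^2$. By Proposition \ref{prop:free} with $p=0$, $|(\nu_n^\eps-\mu_n)(\phi)|\le C\eps^2$. Hence $\E|\Rc_n(\phi)|\le Cn\eps=Ch$.

In all other cases, replacing $s$ by $\min\{s,s_*\}$ changes neither $\gamma$ nor $\kappa$. So we may assume $s\le s_*$ and $(s,q)\ne(2,2)$. Then $\gamma$ is the third term of \eqref{gamma}, and
\[n\eps^{-1}\theta^s=h^{s-1},\qquad n\eps^{-1}\delta^2=\eps\le\eps n^{(4/q-1)_+}\le h .\]
Inserting Propositions \ref{prop:fluct}, \ref{prop:rows} and \ref{prop:gauss} into \eqref{decomp} gives
\[\E|\Rc_n(\phi)|\le C(h^{s-1}+h+\eps L).\]
This is \eqref{main} for $s\ne2$. For $s=2$ we have $\gamma=2/q$ and $\theta\ge h/n$, so $\eps L\le hn^{-2/q}\log(en/h)\le Ch^{1/2}$.

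In case (iii), (a$_4$) holds. The same three propositions bound each term of \eqref{decomp} by $C\eps^2$ in $L^1$, which gives \eqref{main} with $\gamma=0$.

Finally, under (b), $Z_n(\phi)=n^{-1/2}\sum_ix_{ii}\phi'(\lambda_i)$. Its variance tends to $\int_0^1\sigma_{\rm d}^2\,\phi'(f)^2$, and uniform integrability gives Lindeberg's condition. So $Z_n(\phi)\to Z_\phi$ in distribution.\qed

\subsection{Proof of Theorem \ref{th2}}
For $q=4-\frac2{p+1}$ we have $4/q-1=1/(2p+1)$, hence $\gamma(2p+2,q)=1/(2p+1)$. By \eqref{HG}, the divided differences of $\phi$ of order at most $2p$ are bounded and Lipschitz. So for $k\le p$,
\[|\Lambda_{n,k}(\phi)-\Lambda_k(\phi)|\le C\big(\|f_n-f\|_{L^1}+\|\sigma_n^2-\sigma^2\|_{L^1}\big).\]
By Proposition \ref{prop:free}, the left side of \eqref{allorders} therefore equals
\[n\eps^{-1}(\mu_n^\eps-\nu_n^\eps)(\phi)+O(n\eps^{2p+1}+\eta_n).\]
Theorem \ref{th1} gives the convergence. Optimality was proved in Section \ref{sec:ex}.\qed

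\subsection{Proof of Corollary \ref{cor}}
Since $Z_n(\phi)/(n\eps)\to0$ in $L^2$, it suffices to show that $U_n:=\Psi(W)/(n\eps^2)-\Lambda_{n,1}(\phi)$ tends to $0$ in $L^1$. By \eqref{taylor}, $\E|U_n|\le C\|\phi''\|_\infty$, so we may assume that $\phi$ is smooth.

Let $W'$ be obtained by truncating the $x_{ij}$ at a level $b$ and recentering them. The gradient of $\Psi$ at $W$ is $\phi'(D+W)-\phi'(D)$, so
\[|\Psi(W)-\Psi(W')|\le\|\phi''\|_\infty\big(\|W\|_\HS+\|W'\|_\HS\big)\|W-W'\|_\HS .\]
Moreover $\Lambda_{n,1}(\phi)$ is linear in the variances, with coefficients $O(n^{-2})$. By uniform integrability, the truncation changes $U_n$ by an amount whose $L^1$ norm tends to $0$ as $b\to\infty$, uniformly in $n$. For bounded entries, Theorem \ref{th1} with $s=q=4$ and Proposition \ref{prop:free} with $p=1$ give $\E|U_n|\le C(n^{-1}+\eps^2)$.\qed

\section{Appendix}

\subsection{Representation of the test function}
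The next lemma is a form of Calder\'on's reproducing formula. A similar decomposition into Poisson integrals was used for linear statistics by Sosoe and Wong \cite{SW}.

\begin{lem}\label{lem:rep}
Let $s>1$ and $\|\phi\|_{\Cc^s}\le1$. There is a real function $\omega$ on $\C^+$, in the Schwartz class for each fixed $y$, such that $|\omega(z)|\le C_s\min\{1,y^s\}\,y^{-2}$ and
\[\phi(t)=\int_0^\infty\Big(\int_\R\omega(z)\arg(z-t)\,\ud x\Big)\ud y .\]
The outer integral converges absolutely for the supremum norm in $t$. If $\phi$ is smooth, the same is true of all its derivatives in $t$. Moreover, \eqref{smooth} holds for all probability measures $\mu,\mu'$.
\end{lem}

\begin{proof}
Choose a real even function $\psi$ whose Fourier transform is smooth, compactly supported in $\R\setminus\{0\}$, and satisfies $\pi\int_0^\infty\widehat\psi(\xi)e^{-\xi}\,\ud\xi/\xi=1$. Put $\psi_y=y^{-1}\psi(\cdot/y)$ and $\omega(x+\ii y)=y^{-1}(\psi_y*\phi)'(x)$. All the moments of $\psi$ vanish, so Taylor's formula gives
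\[\|\psi_y*\phi\|_\infty+y\|(\psi_y*\phi)'\|_\infty\le C\min\{1,y^s\}.\]
This proves the bound on $\omega$.

Let $P_y$ be the Poisson kernel. After an integration by parts, the inner integral equals $\pi y^{-1}(P_y*\psi_y*\phi)(t)$. Its Fourier transform is $\pi y^{-1}e^{-y|\xi|}\widehat\psi(y\xi)\widehat\phi(\xi)$. Since $\widehat\phi$ is integrable, Fourier inversion gives the representation and its absolute convergence. For smooth $\phi$, the same argument applies to the derivatives.

The inner integral is $O(y^{s-1})$, uniformly in $t$. So the heights $y\le y_0$ contribute $O(y_0^s)$ to $(\mu-\mu')(\phi)$. For the other heights, Fubini's theorem and the bound on $\omega$ give the integral in \eqref{smooth}.
\end{proof}

\subsection{Inequalities from the literature}
Potapov, Skripka and Sukochev \cite{PSS} proved that for each $m\ge1$ there is a constant $c_m$ with the following property. For all Hermitian matrices $A,V$, of any size, and every smooth compactly supported $\phi$,
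\begin{equation}\label{PSS}
\Big|\frac{\ud^m}{\ud t^m}\Tr\phi(A+tV)\Big|\le c_m\|\phi^{(m)}\|_\infty\Tr|V|^m .
\end{equation}
The inequality of von Bahr and Esseen \cite{vBE} states that real or complex martingale differences $Y_j$ satisfy
\begin{equation}\label{vBE}
\E\Big|\sum_jY_j\Big|^r\le C\sum_j\E|Y_j|^r,\qquad1\le r\le2 .
\end{equation}
Finally, let $h$ be a smooth function of a standard Gaussian vector. Then (see \cite{Pi})
\begin{equation}\label{Gineq}
\|h-\E h\|_{L^r}\le C_r\big\||\nabla h|\big\|_{L^r}\quad(r\ge2),\qquad\E\,e^{t(h-\E h)}\le e^{t^2/2}\quad(t\in\R),
\end{equation}
where in the second inequality $h$ is real and $1$-Lipschitz.

\end{document}
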